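\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gl}{{\rm gl}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\begin{document}
\title{The maximal gap between the GL and GL-l.u.st.\ constants in finite dimensions
\footnotetext{2020 Mathematics Subject Classification 46B07, 46B15, 46B20.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We construct, for every $n$, an explicit $n$-dimensional normed space whose GL constant equals $1$
and whose GL-l.u.st.\ constant is at least $\sqrt n/10$. This is the largest possible order. It answers
a question of Gordon, Junge, Meyer and Reisner, and disproves a conjecture of Kalton on unconditional
decompositions into $k$-dimensional subspaces, for every $k\ge2$. We show also that the order
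$(\log n)^{k-1}$ predicted by Kalton is the correct one for twisted Hilbert spaces of order $k$.
\end{abstract}

\section{Introduction}

Gordon and Lewis \cite{GL} introduced a notion of local unconditional structure (GL-l.u.st.) and
proved that it implies a factorization property of absolutely summing operators, now called the GL
property. The converse is false \cite{JLS}. In this paper we determine, up to an absolute constant,
how badly it can fail in dimension $n$.

We begin with the definitions. All spaces are real. For a finite dimensional space $E$, the
{\it l.u.st.\ constant} is
\[\chi_u(E)=\inf\|A\|\,\|B\|,\]
the infimum being over all spaces $U$ with a $1$-unconditional basis and all $A:E\to U$, $B:U\to E$
with $BA=I_E$. The {\it GL constant} $\gl(E)$ of a Banach space $E$ is the least $c$ such that
\[\gamma_1(T)\le c\,\Pi_1(T)\]
for every Banach space $F$ and every $T:E\to F$. Here $\Pi_1$ is the $1$-absolutely summing norm and
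$\gamma_1(T)$ is the norm of factorization of $T:E\to F''$ through an $L^1$ space. Neither constant
increases on passing to a $1$-complemented subspace. By \cite{GL} and John's theorem, if $\dim E=n$ then
\begin{equation}\label{eq-basic}
1\le \gl(E)\le\chi_u(E)\le d(E,\ell_2^n)\le\sqrt n,
\end{equation}
where $d$ is the Banach-Mazur distance. Random constructions show that $\chi_u$ \cite{FKP}, and even
$\gl$ \cite{FJ}, can be of order $\sqrt n$.

Gordon, Junge, Meyer and Reisner \cite{GJMR} proved that the $2n$-dimensional initial block $Z_2^n$ of
the Kalton-Peck space \cite{KP} has bounded GL constant, while $\chi_u(Z_2^n)\sim\log n$. Consequently
\[c_n=\sup\left\{\frac{\chi_u(E)}{\gl(E)};\ \dim E=n\right\}\]
is at least $c\log n$. They asked whether $c_n\ge cn^\alpha$ for some $\alpha>0$, and whether one can
take $\alpha=1/2$. We prove (Theorem~\ref{th-A}) that
\[\frac{\sqrt n}{10}\le c_n\le\sqrt n\qquad\mbox{for every }n.\]
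The spaces giving the lower bound are explicit, and their GL constant is exactly $1$.

An unconditional decomposition $(F_j)$ into $k$-dimensional subspaces is called a {\it $k$-UFDD}, and
the spaces $F_1\oplus\dots\oplus F_n$ are its {\it initial blocks}. A conjecture of Kalton, recorded in
\cite{GJMR}, predicts that the largest order of growth of $\chi_u/\gl$ along the initial blocks of a
$k$-UFDD is $(\log n)^{k-1}$. Our spaces are $1$-unconditional sums of planes, and they show that this
order is $\sqrt{kn}$ for every $k\ge2$ (Corollary~\ref{cor-K}). On the other hand, Kalton's prediction
is correct for spaces built from $k$ Hilbert spaces by successive twisted sums, and Rochberg's derived
spaces are extremal among them (Theorem~\ref{th-B}). The case $k=2$ of this statement contains the
theorem of \cite{GJMR}.

The earlier work closest to our construction is that of Komorowski and Tomczak-Jaegermann \cite{KT}.
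Following \cite{JLS}, Ketonen \cite{Ke} and Borzyszkowski \cite{B}, they produce spaces with a $2$-UFDD
and without l.u.st.\ by testing three directions in the plane along nested partitions of the index set.
Their estimates are of power type in the parameters of the construction, so growth like a small power
of $n$ should be regarded as implicit in their work. We keep the three directions. To reach $\sqrt n$ we
use three transversal partitions and a trace estimate that loses no power of $\chi_u$. The equality
$\gl=1$ comes from a concavity property built into the norm.

In the last section we check that the basic examples have enough symmetries in the sense of \cite{GG}.
Standard facts on summing operators and finite dimensional spaces can be found in \cite{Pi} and \cite{T}.

\section{The GL and l.u.st.\ constants of $X_q$}

Fix an integer $q\ge1$ and let
\[P=\{p=(p_1,p_2,p_3)\in(\mathbb Z/q\mathbb Z)^3;\ p_1+p_2+p_3=0\}.\]
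For $i=1,2,3$, the sets $\{p\in P;\ p_i=a\}$, $a\in\mathbb Z/q\mathbb Z$, are the {\it lines of
direction $i$}. They partition the $q^2$ points of $P$ into $q$ sets of $q$ points. Two lines of different
directions have exactly one common point. (If $q=1$ we still regard the three lines as distinct.)

Let $W$ be the set of probability vectors on the $3q$ lines. For $w\in W$ and $p\in P$, let $w_i(p)$ be
the weight of the line of direction $i$ through $p$, and put
\[s_p(w)=\sum_{i=1}^3w_i(p),\qquad \beta_{p,i}(w)=\max\{2w_i(p)-s_p(w),0\},\]
\[\alpha_p(w)=s_p(w)-\sum_{i=1}^3\beta_{p,i}(w).\]
Thus $\beta_{p,i}(w)>0$ only when the line of direction $i$ outweighs the other two lines through $p$
together. This happens for at most one $i$, and it follows that $\alpha_p(w)\ge0$.

Let $|\cdot|$ be the Euclidean norm of $\R^2$. Fix unit vectors $v_1,v_2,v_3\in\R^2$ with
$v_1+v_2+v_3=0$, and let $u_i=\rho v_i$, where $\rho$ is the rotation by $\pi/2$. For
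$z=(z_p)\in(\R^2)^P$ define
\[N_w(z)=\sum_{p\in P}\Big(\alpha_p(w)|z_p|+\sum_{i=1}^3\beta_{p,i}(w)|\ip{z_p}{v_i}|\Big),
\qquad \|z\|=\max_{w\in W}N_w(z).\]
Each $N_w$ is a seminorm, and the uniform weight gives $q^{-1}\sum_p|z_p|$. Hence $\|\cdot\|$ is a norm.
We denote the resulting $2q^2$-dimensional space by $X_q$.

\begin{theo}\label{th-A}
For every $q\ge1$,
\begin{equation}\label{eq-A}
\gl(X_q)=1\qquad\mbox{and}\qquad\chi_u(X_q)\ge\frac{q+1}{4\sqrt3}.
\end{equation}
For every $n\ge 1$ there is an $n$-dimensional space $E_n$ with $\gl(E_n)=1$ and
$\chi_u(E_n)\ge\sqrt n/10$. In particular, $\sqrt n/10\le c_n\le\sqrt n$.
\end{theo}

\noindent
{\bf Notation.} Let $\Gamma$ be a finite set. We identify $(\R^k)^\Gamma$ with its dual by
$\ip zy=\sum_p\ip{z_p}{y_p}$. For $J\subset\Gamma$ and $a\in\R^k$, the vector $\one_J\otimes a$ equals
$a$ on $J$ and $0$ elsewhere. A norm on $(\R^k)^\Gamma$ is {\it block unconditional} if
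$\|(\eps_pz_p)\|=\|(z_p)\|$ for all signs $\eps_p$. Its dual norm then has the same property. The norm
of $X_q$ is block unconditional.

\begin{lem}\label{lem-gl}
Every operator $T:X_q\to F$ factors as $T=BA$ through $\ell_1^{2q^2}$, with $\|A\|\,\|B\|\le\Pi_1(T)$.
\end{lem}

\begin{proof}
Assume that $\Pi_1(T)=1$. The set
\[\Omega=\{(w,y)\in W\times X_q';\ |\ip zy|\le N_w(z)\mbox{ for all }z\}\]
is compact. By the Hahn-Banach theorem, $\|z\|=\max_{(w,y)\in\Omega}|\ip zy|$, so $X_q$ embeds
isometrically in $C(\Omega)$. Pietsch's theorem gives a probability measure $\mu$ on $\Omega$ such that
\begin{equation}\label{eq-P}
\|Tz\|\le\int_\Omega|\ip zy|\,d\mu(w,y)\qquad(z\in X_q).
\end{equation}
Let $\bar w=\int w\,d\mu\in W$. For each $p$, choose $i(p)$ such that $\beta_{p,j}(\bar w)=0$ for both
$j\ne i(p)$. Let $(f_r)$ be the orthonormal basis of $(\R^2)^P$ formed by the vectors
$\one_{\{p\}}\otimes u_{i(p)}$ and $\one_{\{p\}}\otimes v_{i(p)}$. With this choice fixed, define for all
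$w\in W$
\[M_w(z)=\sum_{p\in P}\Big(s_p(w)|z_p|-\beta_{p,i(p)}(w)\big(|z_p|-|\ip{z_p}{v_{i(p)}}|\big)\Big).\]
This expression has three properties.
\begin{itemize}
\item[a)] $N_w\le M_w$ for all $w$, and $N_{\bar w}=M_{\bar w}$. Indeed, $M_w$ is obtained from $N_w$ by
replacing $|\ip{z_p}{v_j}|$ with $|z_p|$ for $j\ne i(p)$.
\item[b)] $M_w(z)$ depends on $z$ only through the numbers $|\ip z{f_r}|$.
\item[c)] $M_w(z)$ is concave in $w$, because $s_p$ is linear, $\beta_{p,i(p)}$ is convex and
$|z_p|\ge|\ip{z_p}{v_{i(p)}}|$.
\end{itemize}
By a) and b), for $(w,y)\in\Omega$,
\[\sum_r|\ip z{f_r}|\,|\ip{f_r}y|=\max_{\pm}\Big\langle\sum_r\pm\ip z{f_r}f_r,\,y\Big\rangle\le M_w(z).\]
We integrate, and use (\ref{eq-P}), Jensen's inequality and a):
\[\sum_r|\ip z{f_r}|\,\|Tf_r\|\le\int_\Omega M_w(z)\,d\mu\le M_{\bar w}(z)=N_{\bar w}(z)\le\|z\|.\]
So $Az=(\ip z{f_r}\|Tf_r\|)_r$ defines a contraction into $\ell_1^{2q^2}$. Let $B$ send the $r$-th unit
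vector to $Tf_r/\|Tf_r\|$, or to $0$ if $Tf_r=0$. Then $\|B\|\le1$ and $T=BA$.
\end{proof}

\begin{lem}\label{lem-sum}
If $E$ is the $\ell_2$-sum of finitely or countably many finite dimensional spaces $G_m$, then
$\gl(E)=\sup_m\gl(G_m)$.
\end{lem}

\begin{proof}
Each $G_m$ is $1$-complemented, which gives one inequality. Let $K>\sup_m\gl(G_m)$, and let $T:E\to F$
have $\Pi_1(T)=1$, with Pietsch measure $\mu$ on the unit ball of $E'$. The numbers
$t_m=\int\|y|_{G_m}\|\,d\mu(y)$ satisfy $\sum t_m^2\le1$ and $\Pi_1(T|_{G_m})\le t_m$. Factor
$T|_{G_m}=B_mA_m$ through $L^1(\mu_m)$, with $\|A_m\|\le Kt_m$ and $B_m$ a contraction into $F''$. By the
Cauchy-Schwarz inequality, $(x_m)\mapsto(A_mx_m)$ has norm at most $K$ from $E$ into the $\ell_1$-sum of
the spaces $L^1(\mu_m)$. On this sum, $(h_m)\mapsto\sum B_mh_m$ is a contraction. Hence $\gamma_1(T)\le K$.
\end{proof}

All our lower bounds for $\chi_u$ come from the next lemma. The use of random signs to separate the
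blocks goes back to \cite{JLS}; see also \cite[Lemma 3.2]{CK}, where it is done without a cotype
assumption.

\begin{lem}\label{lem-tr}
Let $E$ be $(\R^k)^\Gamma$ with a block unconditional norm. Suppose that $\lambda>0$ and that finitely
many pairs $a_i,b_i\in\R^k$ satisfy
\begin{equation}\label{eq-dom}
\sum_i|\ip\xi{a_i}|\,|\ip\eta{b_i}|\ge\lambda|\ip\xi\eta|\qquad(\xi,\eta\in\R^k).
\end{equation}
For each $i$, let $\Delta_i$ be a partition of $\Gamma$. Then
\[\lambda\dim E\le2\chi_u(E)\sum_i\sum_{J\in\Delta_i}\|\one_J\otimes a_i\|_E\,\|\one_J\otimes b_i\|_{E'}.\]
\end{lem}

\begin{proof}
Let $I_E=BA$ be a factorization through a space with a $1$-unconditional basis $(e_r)$, with
biorthogonal functionals $(e_r')$. Put $K=\|A\|\,\|B\|$, $x_r=Be_r$ and $x_r'=A'e_r'$. Then
$I_E=\sum_rx_r'\otimes x_r$ and
\[\sum_r|\ip{x_r'}z|\,|\ip{x_r}y|\le K\|z\|_E\|y\|_{E'}\qquad(z\in E,\ y\in E').\]
In particular, the series for $I_E$ converges absolutely in each matrix entry. Replace $z$ and $y$ by
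$(\eps_pz_p)$ and $(\eps_p'y_p)$, and average over independent signs $\eps_p,\eps_p'$. Khintchine's
inequality $\mathbb E|\sum\eps_pt_p|\ge(\frac12\sum t_p^2)^{1/2}$ (see \cite{Sz}), used twice and followed
by the Cauchy-Schwarz inequality, gives
\[\sum_r\sum_{p\in\Gamma}|\ip{x_{r,p}'}{z_p}|\,|\ip{x_{r,p}}{y_p}|\le2K\|z\|_E\|y\|_{E'}.\]
Take $z=\one_J\otimes a_i$ and $y=\one_J\otimes b_i$, and sum over $J\in\Delta_i$ and over $i$. By
(\ref{eq-dom}), the sum of the left hand sides is
\[\sum_{r,p}\sum_i|\ip{x_{r,p}'}{a_i}|\,|\ip{x_{r,p}}{b_i}|\ge\lambda\sum_{r,p}\ip{x_{r,p}'}{x_{r,p}}
=\lambda\,{\rm trace}(I_E).\]
It remains to take the infimum over all factorizations.
\end{proof}

\begin{lem}\label{lem-three}
For all $\xi,\eta\in\R^2$,
\[\sum_{i=1}^3|\ip\xi{u_i}|\,|\ip\eta{v_i}|\ge\frac{\sqrt3}2|\ip\xi\eta|.\]
\end{lem}

\begin{proof}
Put $\sigma_i=\ip\xi{u_i}=\ip{\rho^{-1}\xi}{v_i}$, $\tau_i=\ip\eta{v_i}$ and $t_i=\sigma_i\tau_i$. Then
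\[|\sigma_1\tau_2-\sigma_2\tau_1|=|\det(v_1,v_2)|\,|\det(\rho^{-1}\xi,\eta)|=\frac{\sqrt3}2|\ip\xi\eta|.\]
Since $\sum\sigma_i=\sum\tau_i=0$, we have $\sigma_1\tau_2+\sigma_2\tau_1=t_3-t_1-t_2$. Therefore
\begin{align*}
(\sigma_1\tau_2-\sigma_2\tau_1)^2&=(t_3-t_1-t_2)^2-4t_1t_2\\
&=\sum_it_i^2-2\sum_{i<j}t_it_j\le\Big(\sum_i|t_i|\Big)^2.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem-line}
If $J$ is a line of direction $i$, then
\[\|\one_J\otimes u_i\|_{X_q}\le\frac{2q}{q+1}\qquad\mbox{and}\qquad\|\one_J\otimes v_i\|_{X_q'}\le1.\]
\end{lem}

\begin{proof}
If $w$ gives weight $1$ to $J$, then $N_w(z)=\sum_{p\in J}|\ip{z_p}{v_i}|$. This proves the second
inequality. Now let $w\in W$ be arbitrary and let $t$ be the weight of $J$. Every other line meets $J$ at
most once, so $\sum_{p\in J}(s_p(w)-t)\le1-t$. As $\ip{u_i}{v_i}=0$,
\begin{align*}
N_w(\one_J\otimes u_i)&\le\sum_{p\in J}\big(s_p(w)-\beta_{p,i}(w)\big)
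=\sum_{p\in J}\min\{s_p(w),\,2(s_p(w)-t)\}\\
&\le\min\{1+(q-1)t,\ 2(1-t)\}.
\end{align*}
The first term in the last minimum is at most $2q/(q+1)$ when $t\le1/(q+1)$, and the second one is when
$t\ge1/(q+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-A}]
Lemma~\ref{lem-gl} gives $\gl(X_q)=1$. Apply Lemma~\ref{lem-tr} with $a_i=u_i$, $b_i=v_i$, and with
$\Delta_i$ the partition of $P$ into lines of direction $i$. By Lemmas~\ref{lem-three} and \ref{lem-line},
\[\frac{\sqrt3}2\cdot2q^2\le2\chi_u(X_q)\cdot3q\cdot\frac{2q}{q+1},\]
which proves (\ref{eq-A}).

Let $E_1=\R$. For $n\ge2$, let $q=\lfloor\sqrt{n/2}\rfloor$ and $E_n=X_q\oplus_2\ell_2^{n-2q^2}$. Then
$\gl(E_n)=1$ by Lemma~\ref{lem-sum}, and
\[\chi_u(E_n)\ge\chi_u(X_q)\ge\frac{\sqrt n}{4\sqrt6}\ge\frac{\sqrt n}{10}.\]
The upper bound for $c_n$ follows from (\ref{eq-basic}).
\end{proof}

Kalton's conjecture fails even if the constants in it are allowed to depend on the space.

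\begin{cor}\label{cor-K}
For every $k\ge2$ there is a reflexive space with GL constant $1$ and a $1$-unconditional $k$-UFDD
$(F_j)$ such that, for every $n$,
\[\gl(F_1\oplus\dots\oplus F_n)=1\qquad\mbox{and}\qquad
\chi_u(F_1\oplus\dots\oplus F_n)\ge\frac{\sqrt{kn}}{28}.\]
\end{cor}

\begin{proof}
Let $X$ be the $\ell_2$-sum of the spaces $X_{2^m}$, $m\ge0$. List the coordinate planes of $X_1$, then
those of $X_2$, of $X_4$, and so on. For even $k$, form the $F_j$ in $X$ by grouping $k/2$ consecutive
planes. For odd $k$, form them in $X\oplus_2\ell_2$ by grouping $(k-1)/2$ consecutive planes with the
$j$-th unit vector of $\ell_2$. The whole space has GL constant $1$ by Lemma~\ref{lem-sum}, and so do the
initial blocks, which are $1$-complemented.

The $n$-th initial block contains the first $n\lfloor k/2\rfloor\ge kn/3$ planes. Let $m$ be the largest
integer for which it contains $X_{2^m}$. Then $1+4+\dots+4^{m+1}>kn/3$, so $2^m>\sqrt{kn}/4$. Since
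$X_{2^m}$ is $1$-complemented and $16\sqrt3<28$, the result follows from (\ref{eq-A}).
\end{proof}

We also find that, up to absolute constants, (\ref{eq-basic}) is the only relation between $\gl(E)$,
$\chi_u(E)$ and the dimension.

\begin{cor}\label{cor-range}
Whenever $1\le a\le b\le\sqrt n$, there is an $n$-dimensional space $E$ with $\gl(E)\sim a$ and
$\chi_u(E)\sim b$, the constants of equivalence being absolute.
\end{cor}

\begin{proof}
By \cite{FJ} there are $m$-dimensional spaces $G_m$ with $\gl(G_m)\ge c\sqrt m$, where $c>0$ is absolute.
Let $m=\lfloor a^2/2\rfloor$, $m'=\lfloor b^2/2\rfloor$ and
$E=G_m\oplus_2E_{m'}\oplus_2\ell_2^{n-m-m'}$, omitting summands of dimension $0$. Lemma~\ref{lem-sum} and
(\ref{eq-basic}) give $\gl(E)\sim a$. Moreover,
$\max\{1,\sqrt{m'}/10\}\le\chi_u(E)\le d(E,\ell_2^n)\le b$.
\end{proof}

\section{The l.u.st.\ constant in twisted Hilbert spaces}

{\bf Definition.} A Banach space $X$ is a {\it twisted Hilbert space of order $1$} if it is isomorphic to
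a Hilbert space. It is a {\it twisted Hilbert space of order $k$} if it has a closed subspace $Y$,
isomorphic to a Hilbert space, such that $X/Y$ is a twisted Hilbert space of order $k-1$.

\medskip
The standard examples are due to Rochberg \cite{R}; see also \cite{CCK}. We use the following real version.
On the strip $\Sigma=\{\zeta\in\mathbb C;\ |{\rm Re}\,\zeta|<1/2\}$ let $1/p(\zeta)=1/2+{\rm Re}\,\zeta$.
Let $\mathcal F$ be the space of sequences $f=(f_j)_{j\ge1}$ of analytic functions on $\Sigma$, real on the
real axis, such that
\[\|f\|_{\mathcal F}=\sup_{\zeta\in\Sigma}\|(f_j(\zeta))_j\|_{p(\zeta)}<\infty.\]
Write $\hat\phi(r)$ for the $r$-th Taylor coefficient of a function $\phi$ at $0$. The space $R_k$ consists
of the sequences of vectors
\[x_j=(\hat f_j(0),\dots,\hat f_j(k-1))\in\R^k,\qquad f\in\mathcal F,\]
with the quotient norm. Let $R_k^n$ be the subspace of sequences supported in $\{1,\dots,n\}$. It is
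$1$-complemented and its norm is block unconditional. The space $R_2$ is the Kalton-Peck space, up to an
isomorphism that preserves the blocks (see \cite{CCK}).

\begin{theo}\label{th-B}
Let $k\ge2$ and $n\ge2$.
\begin{itemize}
\item[a)] If $X$ is a twisted Hilbert space of order $k$, then every $n$-dimensional subspace $E$ of $X$
satisfies
\[\chi_u(E)\le d(E,\ell_2^n)\le C_X(\log n)^{k-1}.\]
\item[b)] $R_k$ is a twisted Hilbert space of order $k$, and it has a $k$-UFDD with initial blocks $R_k^n$.
One has $\gl(R_k^n)\le k$ and, with constants depending only on $k$,
\[\chi_u(R_k^n)\sim(\log n)^{k-1}.\]
\end{itemize}
\end{theo}

Logarithmic estimates for the type $2$ constants of twisted Hilbert spaces go back to \cite{ELP} and
\cite{KP}, and the type $2$ constants of Rochberg's spaces are estimated in \cite{CCC}. Our first lemma is a
form of the classical dyadic argument in which the contribution of the quotient is kept separate.

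In the next two lemmas, $Y$ is a closed subspace of $X$ isomorphic to a Hilbert space, and $Q:X\to X/Y$ is
the quotient map. The letter $C$ stands for constants depending only on the distance from $Y$ to a Hilbert
space, and $(g_i)$ are independent standard Gaussian variables.

\begin{lem}\label{lem-type}
Let $G\subset X/Y$ be a finite dimensional subspace with a Euclidean norm $|\cdot|\ge\|\cdot\|$. For all
$x_1,\dots,x_m\in Q^{-1}(G)$,
\[\Big\|\sum_ig_ix_i\Big\|_{L^2(X)}\le C\Big(\sum_i\|x_i\|^2\Big)^{1/2}
+C\log(2m)\Big(\sum_i|Qx_i|^2\Big)^{1/2}.\]
\end{lem}

\begin{proof}
It suffices to prove this for random signs $\eps_i$: the Gaussian case follows by applying that result to
the vectors $|g_i|x_i$ and taking $L^2$ norms. We may assume that $m$ is a power of $2$. Choose an odd map
$\sigma:G\to X$ with $Q\sigma(z)=z$ and $\|\sigma(z)\|\le2\|z\|$. For a dyadic interval
$J\subset\{1,\dots,m\}$ let $z_J=\sum_{i\in J}\eps_iQx_i$. If $J$ has halves $J'$ and $J''$, let
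\[D_J=\sigma(z_{J'})+\sigma(z_{J''})-\sigma(z_J)\in Y.\]
By telescoping,
\[\sum_i\eps_ix_i=\sum_i\eps_i\big(x_i-\sigma(Qx_i)\big)+\sigma(z_{\{1,\dots,m\}})+\sum_{|J|>1}D_J.\]
The vectors $x_i-\sigma(Qx_i)$ lie in $Y$ and have norm at most $3\|x_i\|$, so the first term has $L^2$ norm
at most $C(\sum\|x_i\|^2)^{1/2}$. The second has $L^2$ norm at most $2(\sum|Qx_i|^2)^{1/2}$. For the
intervals of a given length, the $D_J$ are independent, symmetric and $Y$-valued, with
$\|D_J\|_{L^2}\le6(\sum_{i\in J}|Qx_i|^2)^{1/2}$. Their sum therefore has $L^2$ norm at most
$C(\sum|Qx_i|^2)^{1/2}$. There are $\log_2m$ lengths.
\end{proof}

\begin{lem}\label{lem-dist}
Let $E\subset X$ be $n$-dimensional, and let $d$ be the Banach-Mazur distance from $Q(E)$ to a Euclidean
space ($d=1$ if $Q(E)=\{0\}$). Then $d(E,\ell_2^n)\le Cd\log(2n)$.
\end{lem}

\begin{proof}
We use the criterion of Lindenstrauss and Pe{\l}czy\'nski (\cite{LP}; see also \cite[Chapter 2]{Pi}): one
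has $d(E,\ell_2^n)\le D$ provided that $\sum\|y_i\|^2\le D^2\sum\|x_i\|^2$ for all finite families in $E$
such that $\sum x'(y_i)^2\le\sum x'(x_i)^2$ for every $x'\in E'$.

Take two such families, with $\sum\|x_i\|^2=1$. By adding vectors to the family $(y_i)$, we may assume that
\begin{equation}\label{eq-cov}
\sum_iy_i\otimes y_i=\sum_ix_i\otimes x_i.
\end{equation}
The pairs $(x\otimes x,\|x\|^2)$ lie in a vector space of dimension $m=n(n+1)/2+1$. By Carath\'eodory's
theorem for cones, each family can be replaced by one of $m$ vectors, without changing its side of
(\ref{eq-cov}) or the sum of its squared norms.

Choose a Euclidean norm on $G=Q(E)$ with $\|z\|\le|z|\le d\|z\|$. By (\ref{eq-cov}), the Gaussian vectors
$\sum g_iy_i$ and $\sum g_ix_i$ have the same distribution, and $\sum|Qy_i|^2=\sum|Qx_i|^2\le d^2$. Write
$y_i=\tilde y_i+h_i$, with $h_i\in Y$ and $\|\tilde y_i\|\le2\|Qy_i\|$. Then
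$(\sum\|\tilde y_i\|^2)^{1/2}\le2d$. Applying Lemma~\ref{lem-type} to $(x_i)$ and to $(\tilde y_i)$, we get
\begin{align*}
\Big(\sum\|h_i\|^2\Big)^{1/2}&\le C\Big\|\sum g_ih_i\Big\|_{L^2(X)}\\
&\le C\Big\|\sum g_ix_i\Big\|_{L^2(X)}+C\Big\|\sum g_i\tilde y_i\Big\|_{L^2(X)}\le Cd\log(2m).
\end{align*}
Hence $(\sum\|y_i\|^2)^{1/2}\le Cd\log(2n)$.
\end{proof}

For $t\in\R$, define two vectors of $\R^k$ by
\[a(t)=\Big(\frac{(-t)^r}{r!}\Big)_{r=0}^{k-1},\qquad
b(t)=\Big(\frac{t^{k-1-r}}{(k-1-r)!}\Big)_{r=0}^{k-1}.\]
The first assertion of the following lemma is known (see \cite{R,CCK}). We include its proof, since the
same computation gives the second assertion.

\begin{lem}\label{lem-R}
$R_k$ is a twisted Hilbert space of order $k$, and its coordinate blocks form a $k$-UFDD. If
$\emptyset\ne J\subset\{1,\dots,n\}$ and $t=\log|J|$, then
\[\|\one_J\otimes a(t)\|_{R_k^n}\,\|\one_J\otimes b(t)\|_{(R_k^n)'}\le2^{k-1}|J|.\]
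\end{lem}

\begin{proof}
For a unit vector $x\in\ell_2$, let $h^x_j(\zeta)={\rm sign}(x_j)|x_j|^{1+2\zeta}$. Then
$\|h^x\|_{\mathcal F}=1$. If $x$ is finitely supported and $f\in\mathcal F$, H\"older's inequality shows
that $\phi(\zeta)=\sum_jf_j(\zeta)h^x_j(-\zeta)$ is bounded by $\|f\|_{\mathcal F}$ on $\Sigma$. Cauchy's
estimate yields
\begin{equation}\label{eq-C}
|\hat\phi(k-1)|\le2^{k-1}\|f\|_{\mathcal F}.
\end{equation}

Deleting the last Taylor coefficient is a quotient map from $R_k$ onto $R_{k-1}$, where $R_0=\{0\}$. An
element $y$ of its kernel has the form $y_j=(0,\dots,0,\theta_j)$. If $f$ represents $y$, then
$\hat\phi(k-1)=\sum\theta_jx_j$, so $\|\theta\|_2\le2^{k-1}\|y\|$ by (\ref{eq-C}). Conversely, if
$\|\theta\|_2=1$, then $(\tan\zeta)^{k-1}h^\theta(\zeta)$ represents $y$, and $\|y\|\le1$ because
$|\tan\zeta|\le1$ on $\Sigma$. Thus the kernel is isomorphic to $\ell_2$. By induction on $k$, the space
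$R_k$ is a twisted Hilbert space of order $k$, it contains all finitely supported sequences, and these are
dense in it. Since changes of sign of the blocks are isometries, the blocks form a $k$-UFDD.

Now take $x=|J|^{-1/2}\one_J$, so that $h^x(\zeta)=|J|^{-1/2}e^{-t\zeta}\one_J$. This function represents
$|J|^{-1/2}\one_J\otimes a(t)$, whence $\|\one_J\otimes a(t)\|\le|J|^{1/2}$. If $f$ represents $z$, then
$\hat\phi(k-1)=|J|^{-1/2}\ip z{\one_J\otimes b(t)}$. By (\ref{eq-C}), the functional $\one_J\otimes b(t)$
has norm at most $2^{k-1}|J|^{1/2}$.
\end{proof}

\begin{lem}\label{lem-poly}
There is $\delta_k>0$ such that, for all $L>0$ and $\xi,\eta\in\R^k$,
\[\sum_{i=0}^{2k-2}|\ip\xi{a(iL)}|\,|\ip\eta{b(iL)}|\ge\delta_kL^{k-1}|\ip\xi\eta|.\]
\end{lem}

\begin{proof}
If $\xi$ and $\eta$ are Euclidean unit vectors, then $\ip\xi{a(t)}\ip\eta{b(t)}$ is a nonzero polynomial of
degree at most $2k-2$, so it does not vanish at all of $0,1,\dots,2k-2$. Compactness and homogeneity give
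the case $L=1$. In general, let $D$ be the diagonal matrix with entries $1,L,\dots,L^{k-1}$. Then
$a(iL)=Da(i)$ and $b(iL)=L^{k-1}D^{-1}b(i)$. Apply the case $L=1$ to $D\xi$ and $D^{-1}\eta$, whose scalar
product is $\ip\xi\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-B}]
Part a) follows from Lemma~\ref{lem-dist} by induction on the order. Together with Lemma~\ref{lem-R}, it
gives the upper bound for $\chi_u(R_k^n)$.

The bound $\gl(R_k^n)\le k$ is an observation of \cite{JLS}. If $\Pi_1(T)=1$ and $\mu$ is a Pietsch measure
on the dual ball, the seminorms $\nu_j(\xi)=\int|\ip\xi{y_j}|\,d\mu(y)$ on $\R^k$ satisfy
$\|Tz\|\le\sum_j\nu_j(z_j)\le\|z\|$, by block unconditionality. Auerbach's lemma, applied to each $\nu_j$,
gives $\gamma_1(T)\le k$.

For the lower bound we may assume that $n\ge4^{k-1}$. Let $q=\lfloor n^{1/(2k-2)}\rfloor\ge2$,
$N=q^{2k-2}\le n$ and $L=\log q$. For $0\le i\le2k-2$, let $\Delta_i$ be the partition of $\{1,\dots,N\}$
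into intervals of length $q^i$. Apply Lemma~\ref{lem-tr} to $R_k^N$, with $a_i=a(iL)$ and $b_i=b(iL)$. By
Lemmas~\ref{lem-R} and \ref{lem-poly},
\[\delta_kL^{k-1}\,kN\le2\chi_u(R_k^N)\,(2k-1)\,2^{k-1}N.\]
Since $L\ge(\log n)/(4k-4)$ and $\chi_u(R_k^n)\ge\chi_u(R_k^N)$, the proof is complete.
\end{proof}

\section{The symmetries of $X_q$}

{\bf Definition} (\cite{GG}). A finite dimensional space has {\it enough symmetries} if only the multiples
of the identity commute with all its isometries.

\medskip
In \cite{GJMR} it is shown that $Z_2^n$ has asymmetry of order $\log n$ with respect to every compact group
of orthogonal matrices with trivial commutant. The gap in Theorem~\ref{th-A} requires no asymmetry.

\begin{theo}\label{th-C}
$X_q$ has enough symmetries.
\end{theo}

\begin{proof}
Changes of sign of the blocks preserve each seminorm $N_w$, and the translations of the group $P$ permute
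these seminorms. For a permutation $\pi$ of $\{1,2,3\}$, define $\pi p\in P$ by $(\pi p)_{\pi(i)}=p_i$, and
let $O_\pi$ be the orthogonal map of $\R^2$ with $O_\pi v_i=v_{\pi(i)}$. Since $\pi$ carries lines of
direction $i$ to lines of direction $\pi(i)$, the map
$\one_{\{p\}}\otimes\xi\mapsto\one_{\{\pi p\}}\otimes O_\pi\xi$ also permutes the $N_w$. All these maps are
therefore isometries.

Let $T$ commute with them. The changes of sign force $T$ to be block diagonal, and the translations force
all its blocks to equal a single $2\times2$ matrix $M$. This matrix commutes with the three reflections
among the $O_\pi$, so $v_1$, $v_2$ and $v_3$ are all eigenvectors of $M$. Hence $M$ is scalar.
\end{proof}

\end{document}
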